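\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\calC}{\mathcal C}
\newcommand{\calF}{\mathcal F}
\newcommand{\calN}{\mathcal N}
\newcommand{\calP}{\mathcal P}
\newcommand{\calR}{\mathcal R}
\newcommand{\calX}{\mathcal X}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Common values of two binary forms: a short proof}
\author{Claude}
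\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fouvry and Waldschmidt bounded the number of common values of two
non-isomorphic binary forms of degree at least $3$, and deduced an asymptotic
formula for the number of integers represented by a regular family of forms.
Their argument rests on Salberger's estimates for rational points on surfaces.
We prove both theorems directly, with exponents at least as good as theirs,
from Hensel's lemma, B\'ezout's theorem, Bertrand's postulate and Thue's
theorem. The main step is to change the modulus of the determinant method one
prime at a time.
\end{abstract}

\section{Introduction}

For $d\ge3$, write $\Bin(d,\Z)$ for the set of integral binary forms of degree
$d$ without repeated factor. Two such forms $F$ and $G$ are \emph{isomorphic}
when $G=F\circ\gamma$ for some $\gamma\in\GL(2,\Q)$. The maximum norm of a
vector $x$ is denoted by $|x|$. We study
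\[
\calN(F,G;N):=\sharp\bigl(F(\Z^2)\cap G(\Z^2)\cap[-N,N]\bigr).
\]
Put
\[
\beta_3:=\frac95,\qquad
\beta_d:=\max\Bigl\{\frac3{\sqrt d},\ \frac23+\frac3{2\sqrt d},\ 1\Bigr\}
\quad(d\ge4),\qquad
\theta_d:=\frac{\beta_d}{\beta_d+d-2}.
\]
Since $1\le\beta_d<2$, we have $1/(d-1)\le\theta_d<2/d$.

\begin{theorem}\label{main}
Let $d\ge3$, let $F,G\in\Bin(d,\Z)$ be non-isomorphic and let $\eps>0$. Then
\[
\calN(F,G;N)=O_{F,G,\eps}\bigl(N^{\theta_d+\eps}\bigr)\qquad(N\ge1).
\]
If $FG$ has no zero in $\PP^1(\R)$, then $\theta_d$ may be replaced by
$\beta_d/d$.
\end{theorem}

Three remarks relate this statement and its proof to earlier work.

\begin{remark}\label{compare}
Fouvry and Waldschmidt \cite[Theorem 1.1 and Remark 1.5]{FW2} obtain these two
bounds with the exponents $\vartheta_d=b_d/(b_d+d-2)$ and $\eta_d=b_d/d$, where
\[
b_3=\frac23+\frac{73}{36\sqrt3}=1.837\ldots,\qquad
b_d=\frac12+\frac9{4\sqrt d}\ \ (4\le d\le20),\qquad b_d=1\ \ (d\ge21).
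\]
The inequalities $\frac23+\frac3{2\sqrt d}<\frac12+\frac9{4\sqrt d}$ and
$1<\frac12+\frac9{4\sqrt d}$ both amount to $\sqrt d<9/2$, and
$\frac3{\sqrt d}<\frac12+\frac9{4\sqrt d}$ for all $d\ge3$. One finds that
$\beta_d<b_d$ for $d\le20$ and $\beta_d=b_d$ for $d\ge21$. Thus
Theorem~\ref{main} contains their theorem for every $d$.
\end{remark}

\begin{remark}
The difficulty is to count rational points on the surface $F(x)=G(y)$. In
\cite{FW2} this is done, through \cite{FW1}, by quoting a theorem of Salberger
\cite{Sa1}. The other known route, taken by Stewart and Xiao \cite{SX} for
$F=G$, is Salberger's global determinant method \cite{Sa2}. It gives smaller
exponents than ours for $d=3$ and $6\le d\le20$. It needs estimates of
Lang--Weil type for all small primes at once, auxiliary surfaces whose degree is
a power of the height, and a treatment of curves of equally large degree (for
which see also \cite{BCK}).

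Here no bound for rational points on curves or surfaces is quoted. We use a
bounded number of primes, auxiliary forms of bounded degree, and $p$-adic
expansions at smooth points only. The only diophantine input is Thue's theorem.
\end{remark}

\begin{remark}
The method is Heath-Brown's $p$-adic version \cite{HB} of the determinant method
of Bombieri and Pila \cite{BP}. It places the points of each residue class
modulo $q$ on an auxiliary curve. To count them efficiently, one wants the class
to be smooth on that curve. This asks for $q$ to be chosen in terms of the
curve, whereas the curve depends on $q$. Lemma~\ref{exchange} breaks the circle:
for all but a few points, the curve stays the same when one prime factor of $q$
is exchanged for another.

Comparing the auxiliary curves of two moduli by B\'ezout's theorem is
Salberger's idea \cite[\S3]{Sa2}. His moduli increase from $1$, which is why he
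needs the global method. Ours all have the same size, a variant that I have not
found in the literature. The other ingredients are adapted from known
arguments. Lemmas~\ref{local}, \ref{jacobian} and \ref{curve} follow \cite{HB}.
Lemma~\ref{lines} shortens the discussion of lines in \cite{FW1,SX}.
Lemma~\ref{conics} is a classical case of Colliot-Th\'el\`ene's theorem
\cite[Theorem 12]{HB}. Sorting conics by height goes back to \cite{Sa1}, and
Lemma~\ref{tail} is \cite[Lemma 2.2]{SX}, after Heath-Brown. All of them are
proved below.
\end{remark}

\subsection{The constant attached to one form}

Let $F\in\Bin(d,\Z)$, and let $A_F$ be the area of $\{x\in\R^2:|F(x)|\le1\}$.
The group $\Aut\,F$ of those $\gamma\in\GL(2,\Q)$ with $F\circ\gamma=F$ is
finite: it permutes the $d\ge3$ zeros of $F$ in $\PP^1(\C)$, and only
$\pm\mathrm{Id}$ can fix them all. Hence the function
\[
w(x):=1/\sharp\{\gamma\in\Aut\,F:\gamma x\in\Z^2\}
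\]
is periodic on $\Z^2$. Let $W_F$ be its mean value. Stewart and Xiao \cite{SX}
showed that $\calN(F,F;N)$ is asymptotic to a multiple of $A_FN^{2/d}$. We
reprove this in Proposition~\ref{single}, which shows in particular that $W_F$
is the constant so denoted in \cite{SX,FW2}.

\subsection{An asymptotic formula for regular families}

For a set $\calF$ of forms, let $\calF_d$ consist of its members of degree $d$.
Let $\calR_{\ge d}(\calF,N,A)$ count the integers in $[-N,N]$ of the shape
$F(x)$ with $F\in\calF$, $\deg F\ge d$, $x\in\Z^2$ and $|x|\ge A$. The following
notion comes from \cite{FW2}.

\begin{definition}
Take integers $A,A_1\ge1$ and $d_1\ge d_0\ge0$, and a real number $\kappa$ with
$0<\kappa<A$. An infinite set $\calF\subset\bigcup_{d\ge3}\Bin(d,\Z)$ of
pairwise non-isomorphic forms is \emph{$(A,A_1,d_0,d_1,\kappa)$-regular} if
$\sharp\calF_d\le d^{A_1}$ for all $d$, and if
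\begin{equation}\label{regular}
|x|\le\kappa\,|F(x)|^{1/(d-d_0)}
\end{equation}
whenever $d\ge\max\{d_1,d_0+1\}$, $F\in\calF_d$, $x\in\Z^2$, $|x|\ge A$ and
$F(x)\ne0$.
\end{definition}

Since $\theta_d\le\vartheta_d$, the next statement contains
\cite[Theorem 1.11]{FW2}.

\begin{theorem}\label{family}
Let $\calF$ be $(A,A_1,d_0,d_1,\kappa)$-regular, let $d\ge\max\{3,d_1\}$, and
let $d^\dag$ be the least degree larger than $d$ that occurs in $\calF$. For
$\eps>0$ and $N\ge2$,
\[
\calR_{\ge d}(\calF,N,A)=\Bigl(\sum_{F\in\calF_d}A_FW_F\Bigr)N^{2/d}
+O_{\calF,A,d,\eps}\bigl(N^{\theta_d+\eps}\bigr)
+O_{\calF,A,d}\bigl(N^{2/d^\dag}\bigr).
\]
\end{theorem}

\section{Proof of Theorem \ref{main}}

\subsection{Reduction to points on a surface}

Let $F,G\in\Bin(d,\Z)$, isomorphic or not. A solution $(x,y)\in\Z^2\times\Z^2$
of $F(x)=G(y)\ne0$ is \emph{trivial} if $x=\gamma y$ for some
$\gamma\in\GL(2,\Q)$ with $F\circ\gamma=G$.

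\begin{proposition}\label{count}
For $B\ge1$ and $\eps>0$, there are $O_{F,G,\eps}(B^{\beta_d+\eps})$ non-trivial
solutions with $|x|,|y|\le B$.
\end{proposition}

Because $\sum_h h^{-\beta_d-\eps}$ converges, it suffices to count primitive
vectors $(x,y)$. Let $\calX\subset\PP^3(\Q)$ be the set of points that they
define. Forms are always evaluated at a primitive integral representative of a
point. The set $\calX$ lies on the surface
\[
S:\quad f(z):=F(z_1,z_2)-G(z_3,z_4)=0 .
\]
Since $F$ and $G$ have no repeated factor, $\nabla f$ vanishes only at the
origin, both over $\C$ and modulo every sufficiently large prime. In particular
$f$ is irreducible.

We assume that $\eps<1/4$ and that $B$ is large. Until the end of
\S\ref{endcount}, implied constants depend only on $F$, $G$ and $\eps$. A
\emph{curve} is always irreducible over $\C$. A \emph{class modulo $q$} is a
fibre of the reduction map $\PP^3(\Q)\to\PP^3(\Z/q\Z)$.

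\subsection{Lines and conics}

\begin{lemma}\label{lines}
A line on $S$ contains at most one point of $\calX$.
\end{lemma}

\begin{proof}
Suppose that it contains two points $(x,y)$ and $(x',y')$. Let $\sigma$ be the
matrix with columns $x,x'$ and $\tau$ the matrix with columns $y,y'$. Then
$F\circ\sigma=G\circ\tau$. This form has non-zero discriminant exactly when
$\sigma$ is invertible, and also exactly when $\tau$ is. In that case
$\gamma=\sigma\tau^{-1}$ shows that $(x,y)$ is trivial. Otherwise $x'=\lambda x$
and $y'=\lambda'y$, and the identity reads
$F(x)(u_1+\lambda u_2)^d=G(y)(u_1+\lambda'u_2)^d$. Hence $\lambda=\lambda'$ and
the two points coincide.
\end{proof}

\begin{lemma}\label{conics}
If $d\ge4$, then $S$ contains only finitely many conics.
\end{lemma}

\begin{proof}
A conic on $S$ is parametrized by a quadruple $\Phi(u_1,u_2)$ of quadratic forms
which span all quadratic forms and satisfy $f(\Phi)=0$. These quadruples form a
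locally closed subset of $\C^{12}$. We show that each of its irreducible
components $V$ gives a single conic.

Let $\Psi$ be a tangent vector to $V$ at $\Phi$. The three vectors
$\partial_1\Phi$, $\partial_2\Phi$, $\Psi$ are orthogonal to $\nabla f(\Phi)$.
So the vector of their signed $3\times3$ minors, whose entries have degree $4$,
is a multiple of $\nabla f(\Phi)$ by a rational function of $u$. The entries of
$\nabla f(\Phi)$ have degree $2d-2>4$ and no common factor. Hence the minors
vanish, and $\Psi(u)$ lies in the plane spanned by $\partial_1\Phi(u)$ and
$\partial_2\Phi(u)$ for all $u\ne0$. The map $(\Phi,u)\mapsto\Phi(u)$ on
$V\times\C^2$ thus has generic rank $2$. The closure of its image is
irreducible of dimension $2$, so it equals the cone over any conic coming from
$V$.
\end{proof}

\subsection{A lemma on determinants}

Let $e_s(n)$ be the least possible sum of the degrees of $n$ distinct monomials
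in $s$ variables. Thus $e_1(n)=n(n-1)/2$ and $e_2(n)\sim(2n)^{3/2}/3$.

\begin{lemma}\label{local}
Let $s\in\{1,2\}$, let $p$ be prime and let $i\ge1$. Let $U$ be a subset of one
class modulo $p^i$. Suppose that $3-s$ integral forms vanish on $U$ and that
their gradients are linearly independent modulo $p$ at the points of $U$.
\begin{enumerate}
\item[\rm(a)] For $j\ge i$, the set $U$ meets at most $p^{s(j-i)}$ classes
modulo $p^j$.
\item[\rm(b)] If $\xi_1,\dots,\xi_n\in U$ and $\phi_1,\dots,\phi_n$ are integral
forms of the same degree, then $p^{ie_s(n)}$ divides $\det(\phi_a(\xi_b))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Some coordinate is a $p$-adic unit throughout $U$. We divide by it, which
multiplies the determinant by a unit. By Euler's identity, the gradients with
respect to the other three coordinates remain independent modulo $p$. Fix
$\xi_0\in U$. By Hensel's lemma there are $s$ of these coordinates with the
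following property. If $t(\xi)\in p^i\Z_p^s$ is the vector of their differences
at $\xi$ and $\xi_0$, then every coordinate of $\xi\in U$ is the value at
$t(\xi)$ of a fixed power series with coefficients in $\Z_p$.

So $t(\xi)\bmod p^j$ determines the class of $\xi$ modulo $p^j$, which gives
(a). Expanding each $\phi_a$ in powers of $t$, we write the determinant as a
convergent $\Z_p$-linear combination of determinants
$\det\bigl(t(\xi_b)^{\nu_a}\bigr)$. Such a determinant vanishes unless the
monomials $t^{\nu_a}$ are distinct, and is then divisible by $p^{ie_s(n)}$.
\end{proof}

We use (b) through the following observation. Let $U\subset\calX$ and let
$\phi_1,\dots,\phi_n$ be monomials of degree $k$.
\begin{equation}\label{principle}
\parbox{0.86\textwidth}{\emph{If every $\det(\phi_a(\xi_b))$ with $\xi_b\in U$
is divisible by an integer larger than $n!\,B^{kn}$, then a non-trivial linear
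combination of the $\phi_a$ vanishes on $U$.}}
\end{equation}
Indeed, these determinants are at most $n!\,B^{kn}$ in absolute value, so they
are all zero.

\subsection{Points on a curve}

Let $D\ge3$ be a constant, to be fixed in \S\ref{changing} in terms of $d$ and
$\eps$. A curve on $S$ is \emph{rich} if it has degree at most $D$ and contains
more than $D^2$ points of $\calX$. By Lemma~\ref{lines} it is not a line.

\begin{lemma}\label{jacobian}
There is a constant $c=c(D)$ with the following property. For each rich curve
$\Gamma$ there are an integral form $g$ vanishing on $\Gamma$ and a $2\times2$
minor $J_\Gamma$ of the Jacobian matrix of $(f,g)$, such that $J_\Gamma$ has
$O(1)$ zeros on $\Gamma$ and $|J_\Gamma|\le B^c$ on $\calX$.
\end{lemma}

\begin{proof}
Some partial derivative of $f$, say $\partial_4f$, is not identically zero on
$\Gamma$. By projection, a non-zero form $g(z_1,z_2,z_3)$ of degree at most $D$
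vanishes on $\Gamma$. Choose one of least degree. By B\'ezout's theorem,
vanishing on $\Gamma$ is equivalent to vanishing at $D^2+1$ given points of
$\calX\cap\Gamma$. This is a linear system with integer entries of size at most
$B^D$. By Cramer's rule we may therefore take the coefficients of $g$ to be
integers bounded by a fixed power of $B$.

Some derivative $\partial_mg$ with $m\le3$ is non-zero, and by minimality it is
not identically zero on $\Gamma$. As $\partial_4g=0$, the product
$J_\Gamma=\partial_4f\cdot\partial_mg$ is, up to sign, a minor of the Jacobian
matrix. B\'ezout's theorem bounds its number of zeros on $\Gamma$.
\end{proof}

The plane of a rich conic $\Gamma$ is spanned by rational points. Write its
equation as $v\cdot z=0$ with $v\in\Z^4$ primitive, and put $H_\Gamma=|v|$. For
a rich curve $\Gamma$ define
\[
Q_\Gamma:=B^{2/3+\eps}\quad\text{if }\deg\Gamma\ge3,\qquad
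Q_\Gamma:=2BH_\Gamma^{-1/3}\quad\text{if }\deg\Gamma=2 .
\]

\begin{lemma}\label{curve}
Let $\Gamma$ be rich, let $p$ be prime and let $i\ge1$. Each class modulo $p^i$
contains $O(1+p^{1-i}Q_\Gamma)$ points $\xi\in\calX\cap\Gamma$ with
$p\nmid J_\Gamma(\xi)$.
\end{lemma}

\begin{proof}
Lemma~\ref{local} applies to these points, with $s=1$ and the forms $f,g$. Let
$j\ge i$ be least with $p^j\ge Q_\Gamma$. By part (a), the points fall into at
most $p^{j-i}\le1+p^{1-i}Q_\Gamma$ classes modulo $p^j$. It remains to show that
the set $U$ of those in one such class has $O(1)$ elements.

$\bullet$ Suppose $\deg\Gamma\ge3$. Let $h(l)$ be the dimension of the space of
forms of degree $l$ restricted to $\Gamma$, so that $h(1)\ge3$. A general plane
meets $\Gamma$ in at least three points. For $l\ge2$ these impose three
independent conditions, all satisfied by the multiples of the equation of the
plane. Hence $h(l)\ge h(l-1)+3$, and so $h(l)\ge3l$.

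Fix $l=l(\eps)$ with $(2/3+\eps)(3l-1)>2l$, and take $n=3l$ monomials of degree
$l$ that are independent on $\Gamma$. We have $p^{jn(n-1)/2}>n!\,B^{ln}$. By
Lemma~\ref{local}(b) and \eqref{principle}, some form of degree $l$ vanishes on
$U$ but not on $\Gamma$. Thus $\sharp U\le lD$.

$\bullet$ Suppose that $\Gamma$ is a conic. Three distinct points of $U$ would
span its plane, so the signed $3\times3$ minors of their coordinates would form
a non-zero multiple of $v$. By Lemma~\ref{local}(b), these minors are divisible
by $p^{3j}$. As $v$ is primitive, we would get
$8B^3\le p^{3j}H_\Gamma\le6B^3$. Thus $\sharp U\le2$.
\end{proof}

\subsection{Changing the modulus}\label{changing}

Put
\[
\mu:=\frac3{2\sqrt d}+\eps,\qquad M:=B^\mu,\qquad
r:=\lceil\mu/\eps\rceil,\qquad P:=M^{1/r}\le B^\eps .
\]
The forms of degree $k$ modulo $f$ make up a space of dimension
$n=\binom{k+3}3-\binom{k-d+3}3\sim dk^2/2$. Hence $kn/e_2(n)$ tends to
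$3/(2\sqrt d)$ as $k\to\infty$. Fix $k$ with $kn<\mu\,e_2(n)$, and put $D:=dk$.

Next fix an integer $K>cr/\mu$, with $c$ as in Lemma~\ref{jacobian}. By
Bertrand's postulate there is a set $\calP$ of $K$ primes in $(P,2^KP]$. Their
product exceeds $B^c$, so
\begin{equation}\label{goodprime}
\text{if $\xi\in\calX$ and $J_\Gamma(\xi)\ne0$, then
$p\nmid J_\Gamma(\xi)$ for some $p\in\calP$.}
\end{equation}
For $p\in\calP$, the reduction of $S$ modulo $p$ is smooth and has $O(p^2)$
points. Lemma~\ref{local}(a) with $s=2$ shows that, for any $q$ composed of
primes of $\calP$,
\begin{equation}\label{classes}
\calX\text{ meets $O(q^2)$ classes modulo $q$.}
\end{equation}

From now on a \emph{modulus} is a product of $r$ primes of $\calP$, repetitions
being allowed. There are $O(1)$ moduli $q$, and each satisfies $M<q\ll M$.

Take $n$ monomials of degree $k$ that are independent modulo $f$. By
Lemma~\ref{local}(b), applied to each prime power in $q$, their determinant at
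$n$ points of $\calX$ in one class modulo $q$ is divisible by $q^{e_2(n)}$. This
number exceeds $n!\,B^{kn}$. So by \eqref{principle} we can choose, for each
modulus and each class meeting $\calX$, a form $\phi$ of degree $k$ which is not
divisible by $f$ and vanishes at the points of $\calX$ in that class.

The components of $S\cap\{\phi=0\}$ are curves whose degrees add up to at most
$D$. Let $\calC_q(\xi)$ be the set of these components for the class of $\xi$
modulo $q$. Let $\calC$ be the union of all the sets $\calC_q(\xi)$. By
\eqref{classes}, we have $\sharp\calC\ll M^2$.

\begin{lemma}\label{exchange}
All but $O(M^2P^2)$ points $\xi\in\calX$ lie on a curve $\Gamma_\xi$ which
belongs to $\calC_q(\xi)$ for every modulus $q$.
\end{lemma}

\begin{proof}
Two moduli are \emph{neighbours} if one arises from the other by exchanging a
single prime factor. Their least common multiple is then $O(MP)$. Call $\xi$
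\emph{exceptional} if, for some neighbours $q$ and $q'$, a curve through $\xi$
belongs to $\calC_q(\xi)$ but not to $\calC_{q'}(\xi)$.

Fix $q$, $q'$ and a class modulo their least common multiple. This fixes the two
auxiliary forms $\phi$ and $\phi'$. An exceptional point arising from these data
is a zero of $\phi'$ on a component of $S\cap\{\phi=0\}$ where $\phi'$ is not
identically zero. By B\'ezout's theorem there are at most $kD$ such points. In
view of \eqref{classes}, there are $O(M^2P^2)$ exceptional points altogether.

If $\xi$ is not exceptional, take any modulus $q$ and any curve of
$\calC_q(\xi)$ through $\xi$. Every other modulus is reached from $q$ by
successive passages to a neighbour, and the curve survives each passage.
\end{proof}

\subsection{Proof of Proposition \ref{count}}\label{endcount}

Discard from $\calX$ the points excluded in Lemma~\ref{exchange}, the points on
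the curves of $\calC$ that are not rich, and the zeros of $J_\Gamma$ on each
rich curve $\Gamma\in\calC$. This removes $O(M^2P^2)$ points.

For each remaining $\xi$, the curve $\Gamma=\Gamma_\xi$ is rich, and
\eqref{goodprime} gives a prime $p\in\calP$ with $p\nmid J_\Gamma(\xi)$. By
Lemma~\ref{exchange}, $\Gamma$ belongs to $\calC_{p^r}(\xi)$. There are only
$O(M^2)$ triples consisting of a prime $p\in\calP$, a class modulo $p^r$ meeting
$\calX$, and one of the curves chosen for that class. Apply Lemma~\ref{curve}
with $i=r$ to each triple. For any $Q>0$, the number of remaining points with
$Q_{\Gamma_\xi}\le Q$ is therefore
\begin{equation}\label{total}
\ll M^2(1+PQ/M)=M^2+MPQ .
\end{equation}
Lemma~\ref{curve} with $i=1$, together with \eqref{classes}, also shows that any
one conic is the curve $\Gamma_\xi$ of $O(P^2B)$ remaining points.

$\bullet$ Let $d\ge4$. We use \eqref{total} with $Q=B^{2/3+\eps}$ for the curves
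of degree at least $3$, and Lemma~\ref{conics} for the conics. This gives
\[
\sharp\calX\ll M^2P^2+MPB^{2/3+\eps}+P^2B\ll B^{\beta_d+4\eps}.
\]

$\bullet$ Let $d=3$. A plane contains at most one conic of $S$, so there are
$O(B^{4/5})$ rich conics with $H_\Gamma\le B^{1/5}$. Every other rich curve has
$Q_\Gamma\le2B^{14/15}$. Since $\sqrt3/2<13/15$, we obtain
\[
\sharp\calX\ll M^2P^2+MPB^{14/15}+P^2B^{9/5}\ll B^{9/5+4\eps}.
\]
As $\eps$ is arbitrary, Proposition~\ref{count} follows.\qed

\subsection{Large solutions of $|F(x)|\le N$}

We use Thue's theorem \cite{Th} in the following form, which includes
Liouville's inequality in degrees $1$ and $2$. \emph{If $\alpha$ is algebraic of
degree at most $d$ and $\delta>0$, then
$|\alpha-a/b|\gg_{\alpha,\delta}b^{-d/2-1-\delta}$ for all fractions
$a/b\ne\alpha$ with $b\ge1$.}

\begin{lemma}\label{tail}
Let $F\in\Bin(d,\Z)$, $N\ge1$ and $B>0$. The set of $x\in\R^2$ with
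$|F(x)|\le N$ and $|x|>B$ has area $O_F(NB^{2-d})$. It contains
$O_F(NB^{2-d}+N^{1/d}\log2N)$ integral points with $F(x)\ne0$.
\end{lemma}

\begin{proof}
Factor $F$ into linear forms with algebraic coefficients. No two are
proportional, so at any $x$ all of them but the smallest are $\gg|x|$ in
absolute value. The smallest one, $L$, satisfies
\begin{equation}\label{smallest}
|L(x)|\ll|F(x)|\,|x|^{1-d}.
\end{equation}
Take the real or the imaginary part of $L$. We see that the points with
$|F(x)|\le N$ and $Y<|x|\le2Y$ make an angle $O(NY^{-d})$ with one of at most
$d$ fixed lines. They fill an area $O(NY^{2-d})$, and summing over
$Y=B,2B,4B,\dots$ gives the first assertion.

Two non-proportional integral vectors of norm at most $2Y$ make an angle
$\gg Y^{-2}$. So each range contains $O(1+NY^{2-d})$ primitive points. If $x$ is
integral and $F(x)\ne0$, Thue's theorem gives $|L(x)|\gg|x|^{-d/2-1/4}$. Then
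\eqref{smallest} yields $|x|\ll|F(x)|^4\le N^4$, so only $O(\log2N)$ ranges
matter. The number of primitive points is thus $O(NB^{2-d}+\log2N)$. For the
points whose coordinates have greatest common divisor $h\le N^{1/d}$, we apply
this with $N/h^d$ and $B/h$ and get $O(h^{-2}NB^{2-d}+\log2N)$. It remains to
sum over $h$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

Choose $B$ so that
\begin{equation}\label{choiceB}
B^{\beta_d}=NB^{2-d}=N^{\theta_d},\qquad\text{that is,}\quad
B=N^{1/(\beta_d+d-2)}.
\end{equation}
As $F$ and $G$ are not isomorphic, no solution of $F(x)=G(y)\ne0$ is trivial.
A common value $m$ with $0<|m|\le N$ comes either from a solution with
$|x|,|y|\le B$, or from a point counted in Lemma~\ref{tail} for $F$ or for $G$.
By Proposition~\ref{count},
\[
\calN(F,G;N)\ll1+B^{\beta_d+\eps}+NB^{2-d}+N^{1/d}\log2N\ll N^{\theta_d+\eps}.
\]
If $FG$ has no real zero, every solution with $|F(x)|\le N$ satisfies
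$|x|,|y|\ll N^{1/d}$. Proposition~\ref{count} alone then gives the exponent
$\beta_d/d$.\qed

\section{Proof of Theorem \ref{family}}

\subsection{The values of one form}

The following argument is that of Stewart and Xiao \cite{SX}, with
Proposition~\ref{count} in place of Salberger's theorems and with the weight $w$
in place of a discussion of the possible groups $\Aut\,F$.

\begin{proposition}\label{single}
For $F\in\Bin(d,\Z)$, $\eps>0$ and $N\ge1$, we have
\[
\calN(F,F;N)=A_FW_FN^{2/d}+O_{F,\eps}\bigl(N^{\theta_d+\eps}\bigr).
\]
\end{proposition}

\begin{proof}
Take $B$ as in \eqref{choiceB}. Let $\Sigma$ be the sum of $w(x)$ over the
$x\in\Z^2$ with $|x|\le B$ and $0<|F(x)|\le N$. By Lemma~\ref{tail}, the region
$|x|\le B$, $|F(x)|\le N$ has area $A_FN^{2/d}+O(NB^{2-d})$. Its boundary is
covered by $O(1)$ monotone arcs inside the box $|x|\le B$, so it meets $O(B)$
period squares of $w$. The form $F$ has $O(B)$ integral zeros in the box.
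Therefore
\[
\Sigma=A_FW_FN^{2/d}+O(N^{\theta_d}).
\]

Consider a value $m$ of $F$ with $0<|m|\le N$. Suppose that its representations
all lie in the box, that they lie in one orbit of $\Aut\,F$, and that their
stabilizers are trivial. Then $m$ contributes exactly $1$ to $\Sigma$. The other
values $m$ are of two kinds.

$\bullet$ The box contains representations of $m$ from two different orbits.
Then each representation $x$ of $m$ in the box extends to a non-trivial solution
of $F(x)=F(y)$ with $|y|\le B$. By Proposition~\ref{count}, these values and
their representations in the box number $O(B^{\beta_d+\eps})$.

$\bullet$ Otherwise $m$ has at most $\sharp\Aut\,F$ representations in the box.
It also has a representation outside the box, or one in the box on the fixed
line of some $\gamma\ne\mathrm{Id}$ in $\Aut\,F$. By Lemma~\ref{tail}, there are
$O(N^{\theta_d}+B)$ such values.

Hence $\calN(F,F;N)=\Sigma+O(N^{\theta_d+\eps})$.
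\end{proof}

\subsection{End of the proof of Theorem \ref{family}}

We sort the forms by degree, as in \cite[\S3]{FW2}.

The set $\calF_d$ is finite and its members are pairwise non-isomorphic. By
Proposition~\ref{single}, Theorem~\ref{main} and inclusion--exclusion, they
represent
\[
\Bigl(\sum_{F\in\calF_d}A_FW_F\Bigr)N^{2/d}+O\bigl(N^{\theta_d+\eps}\bigr)
\]
integers in $[-N,N]$. The condition $|x|\ge A$ removes $O(1)$ of these.

The finitely many forms with $d^\dag\le\deg F\le d^\dag+d_0$ represent
$O(N^{2/d^\dag})$ integers in $[-N,N]$, again by Proposition~\ref{single}.

Finally, let $F\in\calF_n$ with $n>d^\dag+d_0$, and let $|x|\ge A$ and
$0<|F(x)|\le N$. By \eqref{regular},
\[
\kappa<A\le|x|\le\kappa N^{1/(n-d_0)}\le\kappa N^{1/(d^\dag+1)}.
\]
It follows that $n\ll\log N$. The number of pairs $(F,x)$ is then
\[
\ll(\log N)^{A_1+1}N^{2/(d^\dag+1)}\ll N^{2/d^\dag}.
\]
Adding the three contributions proves Theorem~\ref{family}.\qed

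\begin{thebibliography}{FW2}

\bibitem[BCK]{BCK} G. Binyamini, R. Cluckers and F. Kato, \emph{Sharp bounds for
the number of rational points on algebraic curves and dimension growth, over all
global fields}, arXiv:2401.03982.

\bibitem[BP]{BP} E. Bombieri and J. Pila, \emph{The number of integral points on
arcs and ovals}, Duke Math. J. 59 (1989), 337--357.

\bibitem[FW1]{FW1} \'E. Fouvry and M. Waldschmidt, \emph{Sur la repr\'esentation
des entiers par les formes cyclotomiques de grand degr\'e}, Bull. Soc. Math.
France 148 (2020), 253--282.

\bibitem[FW2]{FW2} \'E. Fouvry and M. Waldschmidt, \emph{Number of integers
represented by families of binary forms}, Acta Arith. 209 (2023), 219--267;
arXiv:2206.03733.

\bibitem[HB]{HB} D. R. Heath-Brown, \emph{The density of rational points on
curves and surfaces}, with an appendix by J.-L. Colliot-Th\'el\`ene, Ann. of
Math. 155 (2002), 553--598.

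\bibitem[Sa1]{Sa1} P. Salberger, \emph{Rational points of bounded height on
projective surfaces}, Math. Z. 258 (2008), 805--826.

\bibitem[Sa2]{Sa2} P. Salberger, \emph{Counting rational points on projective
varieties}, Proc. London Math. Soc. 126 (2023), 1092--1133.

\bibitem[SX]{SX} C. L. Stewart and S. Y. Xiao, \emph{On the representation of
integers by binary forms}, Math. Ann. 375 (2019), 133--163; arXiv:1605.03427.

\bibitem[Th]{Th} A. Thue, \emph{\"Uber Ann\"aherungswerte algebraischer Zahlen},
J. Reine Angew. Math. 135 (1909), 284--305.

\end{thebibliography}

\end{document}
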